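\documentclass[amsmath,amssymb]{revtex4}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Exact solvability of mean geodesic distance for finitely ramified fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The total geodesic distance is known in closed form for the Vicsek fractals and for several other self-similar networks, each through a calculation of its own. Here we determine which length scales guarantee such a solution. We consider finitely ramified networks in which the distances between external nodes obey the recurrence given by the minimal polynomial of a Perron number $\lambda$. We prove that all networks with a given $\lambda$ have a closed-form total distance if and only if $\lambda$ is a Pisot number. In that case, which includes every integer $\lambda$, each moment of the distance is given by a finite transfer matrix, whatever loops are present. It follows that all polygaskets are exactly solvable, and that the rescaled mean distance of the generalized Sierpi\'nski graphs of any connected graph has a rational limit.
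\end{abstract}

\maketitle

Regular fractals are useful models of complex systems largely because many of their properties can be calculated exactly. This is especially true of finitely ramified fractals, in which a piece of any size touches the rest at a bounded number of nodes. The Vicsek fractals~\cite{Vi83}, the Sierpi\'nski gaskets and the hierarchical lattices are the familiar examples.

One such property is the mean geodesic distance. Zhang, Zhou, Chen, Yin and Guan~\cite{Zh08} found it exactly for the Vicsek fractals by summing the paths that cross between the copies of one generation, and they suggested that the method should extend to other deterministic networks. Exact formulas are now available for Vicsek fractals grown from an arbitrary tree~\cite{Ma20}, for Schreier graphs of tree automata~\cite{DHR26}, and for substitution graphs whose copies are attached at a cut node~\cite{ZXZ26}. The problem is harder when several routes join two copies, since the best route then depends on both endpoints. For the Sierpi\'nski gasket the limiting mean is $466/885$~\cite{HS90}, and Romik~\cite{Ro06} showed that a finite automaton selects the route. Limiting or asymptotic mean distances of further families were studied in Refs.~\cite{BK92,WYX17,YX19}. For the Sierpi\'nski pentagon, Peng and Xu~\cite{PX11} obtained an approximate solution.

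As far as we know, no general criterion for the existence of an exact solution has been given. We provide one in terms of the factor $\lambda$ by which lengths grow in one generation. If $\lambda$ is a Pisot number, every network of scale $\lambda$ is exactly solvable, for all moments of the distance (Result~1). For every other Perron number, some network of scale $\lambda$ is not solvable even for the mean (Result~2). If Pisot scaling holds only asymptotically, with amplitudes in $\Q(\lambda)$, the limiting mean of a network with one type of copy still lies in $\Q(\lambda)$ (Result~3). Reducing pairs of copies to finitely many configurations is an idea used for particular fractals in Refs.~\cite{Ro06,WYX17}. We prove finiteness in general by the separation argument of Garsia~\cite{Ga62}. A related theorem characterizes Pisot bases by finite automata~\cite{BF94,FP15}. It does not give Result~2, because a language that no finite automaton recognizes may still have a rational counting function.

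The networks are built by a substitution scheme similar to that of Ref.~\cite{TW07}. There are finitely many \emph{types} $i$. Each has a sequence of connected graphs $G_t^i$ ($t\ge0$), with a fixed positive number of labeled \emph{external nodes}. The \emph{seed} $G_0^i$ is a finite graph with nonnegative rational link lengths. To form $G_{t+1}^i$, we take a finite list of copies of graphs of generation $t$ and merge some of their external nodes, never two of the same copy. The nodes that come from external nodes of the copies are called \emph{junctions}, and some of them become the external nodes of $G_{t+1}^i$. This \emph{pattern} depends on $i$ but not on $t$. A \emph{network} $G_t$ is one of the sequences $G_t^i$.

Each node of a seed and each junction of a pattern is declared to be either counted or not counted. The other nodes of $G_{t+1}^i$ keep the status they have in their copy. We call a network \emph{plain} if all links have length one and all nodes are counted. The extra freedom lets us include copies that are joined by links, as in the Vicsek fractals. For this we attach a half-link to each external node of the seed, and use its uncounted free end as the external node.

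Let $N_t$ be the number of counted nodes of $G_t$, and let $d$ be the geodesic distance. Summing over unordered pairs of counted nodes, we put
\begin{equation}
S_t^{(k)}=\sum_{\{x,y\}}d(x,y)^k\quad(k\ge1),\qquad S_t=S_t^{(1)},\qquad L_t=\frac{S_t}{N_t(N_t-1)/2}.
\end{equation}
A sequence of rational numbers $Z_t$ has a \emph{closed form} if $\sum_tZ_tz^t$ is a rational function, necessarily with rational coefficients. Equivalently, for large $t$ it is a finite sum of terms $c\,t^j\rho^t$, as the total distance in Ref.~\cite{Zh08} is. Such sequences form a vector space. The sequence $N_t$ is always one of them, since the node counts obey a linear recursion. We will twice use the following consequence of Abel's theorem. If $Z_t$ has a closed form and $Z_t/\rho^t$ converges for some $\rho>0$, then
\begin{equation}\label{abel}
\lim_{t\to\infty}\frac{Z_t}{\rho^t}=\lim_{z\uparrow1/\rho}(1-\rho z)\sum_tZ_tz^t\in\Q(\rho).
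\end{equation}

A \emph{Perron number} is a real algebraic integer $\lambda\ge1$ that exceeds the moduli of its other conjugates. It is a \emph{Pisot number} if these moduli are all less than one. We count every positive integer, including $1$, as Pisot. Let $\sum_jP_jx^j$ be the minimal polynomial of $\lambda$. For $\omega=(i,a,b)$, let $D_t(\omega)$ be the distance in $G_t^i$ between the external nodes $a$ and $b$. The network has \emph{scale} $\lambda$ if there is a $t_0$ such that
\begin{equation}\label{scale}
\sum_jP_j\,D_{t+j}(\omega)=0\qquad\text{for all $\omega$ and all $t\ge t_0$}.
\end{equation}
For an integer $\lambda$ this means $D_{t+1}=\lambda D_t$. The Vicsek fractals with half-links have $D_t=3^{t+1}$, and so have scale $3$.

Write $\Tr\eta=\sum_\sigma\sigma(\eta)$, where $\sigma$ runs over the embeddings of $\Q(\lambda)$ in $\mathbb C$. The trace form is nondegenerate, so Eq.~(\ref{scale}) is equivalent to
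\begin{equation}\label{trace}
D_t(\omega)=\Tr(\delta_\omega\lambda^t)\quad(t\ge t_0),\qquad\text{with }\delta_\omega\in\Q(\lambda).
\end{equation}
In particular, $D_t(\omega)/\lambda^t\to\delta_\omega$.

\medskip
We first let $\lambda$ be a Pisot number and calculate $S_t^{(k)}$. Undoing the last $m\ge1$ steps of the construction writes $G_{m+n}$ as a union of copies of generation $n$. This divides the counted nodes into \emph{blocks of depth} $m$. Each copy gives one block, consisting of its counted non-external nodes, and we call its external nodes the \emph{ports} of the block. Every remaining counted node is a one-point block and is its own port. The list of blocks and ports of depth $m$ does not depend on $n$. The \emph{kind} of a block is the type of its copy, or ``point.'' A block of depth $m$ splits into blocks of depth $m+1$, its \emph{children}, in a way that depends only on its kind.

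We begin with the distance between two ports $a,b$ of depth $m$. Each is an external node of some copy of generation $n$. Choose such a copy for each, and undo the construction only along the two nested chains of copies that lead to them. Then $G_{m+n}$ appears as a union of copies that meet only at external nodes, with a bounded number from each generation $n+j$, $0\le j<m$. Replace each of these copies by a complete graph on its external nodes, with link lengths $D_{n+j}(\omega)$. This does not change $d(a,b)$. The resulting graph depends on $n$ only through its lengths, and it has at most $K_0$ links from each generation, where $K_0$ depends only on the patterns. By Eq.~(\ref{trace}), for $n\ge t_0$ each simple path in it has length $\Tr(\gamma\lambda^n)$, where $\gamma$ is independent of $n$ and belongs to
\begin{equation}
\Gamma=\Big\{\text{finite sums }\sum_{j\ge0}\gamma_j\lambda^j:\ \text{each $\gamma_j$ is a sum of at most $K_0$ terms $\delta_\omega$}\Big\}.
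\end{equation}

Let $\eta\in\Gamma-\Gamma$. For every embedding $\sigma$ other than the identity,
\begin{equation}\label{conj}
|\sigma(\eta)|\le\frac{2K_0\max_\omega|\sigma(\delta_\omega)|}{1-|\sigma(\lambda)|}.
\end{equation}
Moreover, a fixed positive integer multiple of every such $\eta$ is an algebraic integer. A number field contains only finitely many algebraic integers whose conjugates all lie below a given bound. Hence \emph{$\Gamma-\Gamma$ has finitely many points in every bounded interval}, and in particular its nonzero elements stay away from zero. By Eq.~(\ref{conj}), $\Tr(\eta\lambda^n)-\eta\lambda^n\to0$ uniformly in $\eta$. So there is an $n_0\ge t_0$ such that $\Tr(\eta\lambda^n)$ has the sign of $\eta$ for all $\eta\in\Gamma-\Gamma$ and all $n\ge n_0$. The path with the least $\gamma$ is therefore shortest for all these $n$, and
\begin{equation}\label{port}
d(a,b)=\Tr(\gamma_{ab}\lambda^n)\quad(n\ge n_0),\qquad\gamma_{ab}=\lim_{n\to\infty}\lambda^{-n}d(a,b)\in\Gamma .
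\end{equation}
The threshold $n_0$ does not depend on $m$, $a$ or $b$.

Now take an ordered pair $(\alpha,\beta)$ of blocks of the same depth. Let $\mu$ be the minimum of $\gamma_{ab}$ over the ports $a$ of $\alpha$ and $b$ of $\beta$. The \emph{state} $s$ of the pair records the two kinds, whether $\alpha=\beta$, and the matrix $(\gamma_{ab}-\mu)$. The entries of this matrix lie in $\Gamma-\Gamma$, and by the triangle inequality they lie in $[0,2\max_\omega\delta_\omega]$. Thus only finitely many states occur over all depths.

Let $d_\alpha$ be the distance within the copy, or the point, that defines $\alpha$. Suppose that $\alpha\ne\beta$, and let $x,y$ be any nodes of the corresponding copies or points. Cut a shortest path at the first port of $\alpha$ that it meets, and cut the remainder at its last port of $\beta$. This gives
\begin{equation}\label{cross}
d(x,y)=\min_{a,b}\,[\,d_\alpha(x,a)+d(a,b)+d_\beta(b,y)\,].
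\end{equation}
If $\alpha=\beta$, then $\mu=0$, and the same formula holds with $d_\alpha(x,y)$ as one more candidate in the minimum.

Apply Eq.~(\ref{cross}) to a port $x$ of a child of $\alpha$ and a port $y$ of a child of $\beta$, with the children in generation $n$. Dividing by $\lambda^n$ and letting $n\to\infty$, we find
\begin{equation}\label{child}
\gamma_{xy}=\lambda\mu+\min_{a,b}\,[\,\psi_\alpha(x,a)+\lambda(\gamma_{ab}-\mu)+\psi_\beta(b,y)\,],
\end{equation}
with the extra candidate $\psi_\alpha(x,y)$ when $\alpha=\beta$. Here $\psi_\alpha$ is the distance between junctions of the pattern of $\alpha$ when its copies are replaced by complete graphs with lengths $\delta_\omega$; for a point it is zero. So the $j$th pair of children has a state $s_j$ and a minimum $\lambda\mu+c_j$, where $s_j$ and $c_j\in\Q(\lambda)$ depend only on $s$ and $j$. Define
\begin{equation}
(\mathcal T\Theta)(s,\mu)=\sum_j\Theta(s_j,\lambda\mu+c_j).
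\end{equation}
This operator preserves the finite-dimensional space of functions that, for each $s$, are rational polynomials of degree at most $k$ in the coordinates of $\mu$ in a $\Q$-basis of $\Q(\lambda)$.

We stop the splitting at generation $n_0$. By Eqs.~(\ref{port}) and (\ref{cross}), $d(x,y)-\Tr(\mu\lambda^{n_0})$ then depends only on $s$ and on the positions of $x$ and $y$ in their blocks. Hence $\sum_{x\in\alpha,\,y\in\beta}d(x,y)^k$ is a function $\Theta_k(s,\mu)$ in the above space. Summing over all pairs of blocks of depth $t-n_0$ yields
\begin{equation}\label{solution}
S_t^{(k)}=\frac12\sum_{(\alpha,\beta)\text{ of depth }1}\big(\mathcal T^{\,t-n_0-1}\Theta_k\big)(s,\mu),\qquad t>n_0 .
\end{equation}
Since $\mathcal T$ acts here as a finite rational matrix, we have proved the following.

\medskip
\noindent\textbf{Result 1.} \emph{If $\lambda$ is a Pisot number, then $S_t^{(k)}$ has a closed form for every network of scale $\lambda$ and every $k\ge1$. It is given by Eq.~(\ref{solution}).}
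\medskip

No symmetry was used, and shortest paths were free to leave and re-enter a copy. The matrix is found in finitely many steps, by iterating Eq.~(\ref{child}) until no new state appears.

\medskip
We next let $\lambda$ be a Perron number that is not Pisot, and look for a network of scale $\lambda$ with no closed form. The plan is to express a counting problem as a signed sum of total distances, and then to choose an instance of that problem with no closed form.

Lind~\cite{Li84} proved that every Perron number is the spectral radius of a primitive matrix with nonnegative integer entries. Let $Q$ be such a matrix for $\lambda$, and let $v$ be a positive vector with entries in $\mathbb Z[\lambda]$ and $Qv=\lambda v$. After multiplying $v$ by a power of $\lambda$, we may assume that the integers $\ell_j(t)=\Tr(v_j\lambda^t)$ are positive for all $t\ge0$. They satisfy $\ell(t+1)=Q\ell(t)$. So for each $j$ there is a \emph{path type} whose generation $t$ is a path with $\ell_j(t)$ links. Its pattern places $Q_{jj'}$ copies of each type $j'$ end to end. By joining such copies, any pattern can contain a path of length $g\cdot\ell(t)$, for any nonzero vector $g$ of nonnegative integers. We call an integer combination $g\cdot v$, with coefficients of either sign, a \emph{digit}. Note that $\Tr(\lambda^t\,g\cdot v)=g\cdot\ell(t)$, and that $\lambda$ times a digit is a digit.

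By an \emph{automaton} we mean a finite directed multigraph with an initial vertex and a set of accepting vertices, in which each arrow $e$ carries two digits $\xi(e)$ and $\eta(e)$. A walk $e_{t-1},\dots,e_0$ is accepted if it leads from the initial vertex to an accepting one. Put
\begin{equation}\label{Z}
X=\Tr\sum_{i<t}\xi(e_i)\lambda^i,\qquad Y=\Tr\sum_{i<t}\eta(e_i)\lambda^i,
\end{equation}
and let $Z_t$ be the number of accepted walks of length $t$ with $X\ge0$ and $Y\ge1$. We claim that \emph{for $t\ge1$, $Z_t$ is a signed sum of the total distances of eight plain networks of scale $\lambda$}.

Fix integer coefficients for each digit of the automaton. Rounding a large multiple of the left Perron vector of $Q$ gives a positive integer row vector $h$ such that every entry of $g=hQ-h$ exceeds the moduli of all these coefficients. Put $H_t=h\cdot\ell(t)$ and $\Delta_t=H_{t+1}-H_t=g\cdot\ell(t)$, and let $\kappa\in\{0,1\}$. To each vertex of the automaton we assign a type with external nodes $p_0,p_1,p_2$. Its seed is a star whose arms, ending at these nodes, are paths of lengths $H_0+\kappa$, $H_0+1$ and $H_0$. If the vertex is accepting, the center of this seed is called a \emph{target}. In generation $t+1$, the nodes $p_0,p_1,p_2$ are joined to a center $o$ by three paths of length $H_{t+1}$. In addition, for each arrow $e$ leaving the vertex, we take a copy of generation $t$ of the type at the head of $e$. We join its external nodes to $p_0,p_1,p_2$, respectively, by paths of lengths
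\begin{equation}
2\Delta_t,\qquad2\Delta_t+\Tr(\xi(e)\lambda^t),\qquad2\Delta_t+\Tr(\eta(e)\lambda^t).
\end{equation}
By the choice of $h$, these paths can be made from the path types, and their lengths lie in $[\Delta_t,3\Delta_t]$.

Distinct external nodes of a seed are at least $2H_0$ apart. By induction, a route between two external nodes through one of the attached copies has length at least $2\Delta_t+2H_t=2H_{t+1}$, which is the length of the route through $o$. So the external distances equal $2H_t$ for $t\ge1$, and the scale is $\lambda$.

In generation $t$ of the initial type, the targets correspond bijectively to the accepted walks of length $t$. The direct routes from a target to $p_0,p_1,p_2$ have lengths
\begin{equation}
2H_t-H_0+\kappa,\qquad2H_t-H_0+X+1,\qquad2H_t-H_0+Y,
\end{equation}
all of which lie in $[H_t,3H_t]$. These routes are shortest. Indeed, by induction, a route whose first external node is $p_j$ needs at least the direct length to get there. A route that reaches a wrong external node first therefore has length at least $H_t+2H_t$. Thus a target $x$ has
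\begin{equation}
d(x,o)=3H_t-H_0+\min(\kappa,X+1,Y).
\end{equation}
Changing $\kappa$ from $0$ to $1$ adds one to this distance if $X\ge0$ and $Y\ge1$, and adds nothing otherwise.

Finally, attach $\epsilon\in\{0,1\}$ leaves to every target and $\epsilon'\in\{0,1\}$ leaves to the outermost center $o$. The first change is made in the seeds. The second is made in a duplicate of the initial type that occurs in no pattern, the leaf being a type with one external node whose pattern is a single copy of itself. Neither change affects the scale. Let $S_t(\kappa,\epsilon,\epsilon')$ be the total distance. In the alternating sum over $\epsilon$ and $\epsilon'$, the only pairs that survive consist of the leaf at $o$ and the leaf at a target $x$, at distance $d(x,o)+2$. Therefore
\begin{equation}\label{eight}
Z_t=\sum_{\kappa,\epsilon,\epsilon'\in\{0,1\}}(-1)^{1+\kappa+\epsilon+\epsilon'}S_t(\kappa,\epsilon,\epsilon'),
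\end{equation}
as claimed.

It remains to find an automaton for which $Z_t$ has no closed form. We use the numeration of Dumont and Thomas~\cite{DT89}. Let $\mathcal A$ be the directed graph on the path types with one arrow $e$ from $j$ to $j'$ for each copy of type $j'$ in the pattern of $j$. Let $\pi(e)$ and $\bar\pi(e)$ be the sums of the entries of $v$ over the copies before and after that copy, so that $\lambda v_j=\pi(e)+v_{j'}+\bar\pi(e)$. The walks $e_{t-1},\dots,e_0$ in $\mathcal A$ that start at type $1$ label the seed segments of the path $[0,\ell_1(t)]$. The ends of a segment are
\begin{equation}\label{ends}
\Tr x\ \text{ with }\ x=\sum_{i<t}\pi(e_i)\lambda^i,\qquad\text{and}\qquad\ell_1(t)-\Tr\sum_{i<t}\bar\pi(e_i)\lambda^i.
\end{equation}
Let $W_t$ be the set of these numbers $x$. Their traces are distinct integers, which divide $[0,\ell_1(t)]$ into intervals of length at most $\max_j\ell_j(0)$. In particular, $|W_t|$ is of order $\lambda^t$. There are two cases.

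Suppose first that $|\sigma(\lambda)|>1$ for some $\sigma$ other than the identity. We start from a nonperiodic expansion, obtained in the manner of Schmidt~\cite{Sc80}. For a large integer $K$, let $y_0=(K\lambda-\lfloor K\lambda\rfloor)v_1$, a digit in $(0,v_1)$, and let $j_0=1$. Given $y_n\in[0,v_{j_n})$, there is exactly one arrow $f_{n+1}$ from $j_n$, with head $j_{n+1}$, such that
\begin{equation}
y_{n+1}=\lambda y_n-\pi(f_{n+1})\in[0,v_{j_{n+1}}).
\end{equation}
Since $|\sigma(y_0)|\to\infty$ with $K$, we may assume that $|\sigma(y_0)|>\max_e|\sigma(\pi(e))|/(|\sigma(\lambda)|-1)$. Then $|\sigma(y_n)|$ increases to infinity, and no $y_n$ is zero. The sequence $f_n$ is not eventually periodic, since otherwise $y_n=\sum_{i\ge1}\pi(f_{n+i})\lambda^{-i}$ would take only finitely many values. For large $t$, the integer $\Tr(y_0\lambda^t)$ lies in exactly one seed segment, taken closed on the left and open on the right. For fixed $n$ and large $t$, the walk of this segment begins with $f_1,\dots,f_n$, because $0<\Tr(y_n\lambda^{t-n})<\ell_{j_n}(t-n)$.

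Number the arrows of $\mathcal A$ as $\nu(e)=1,\dots,q-1$. Form an automaton from two layers of the vertices of $\mathcal A$, of which the second is accepting. Each arrow $e$ occurs once within the first layer, $\nu(e)$ times from the first layer to the second, and $q$ times within the second. It always carries $\xi=-\pi(e)$ and $\eta=-\bar\pi(e)$. The initial vertex is a new one. It has the outgoing arrows of type $1$ in the first layer, with $\lambda y_0$ added to $\xi$ and $\lambda(v_1-y_0)$ added to $\eta$. A walk of $\mathcal A$ then lifts to $\sum_i\nu(e_i)q^i$ accepted walks. By Eq.~(\ref{ends}), the conditions $X\ge0$ and $Y\ge1$ say that its segment contains $\Tr(y_0\lambda^t)$. Hence
\begin{equation}
\lim_{t\to\infty}\frac{Z_t}{q^t}=\sum_{n\ge1}\nu(f_n)\,q^{-n}.
\end{equation}
This number is irrational, so by Eq.~(\ref{abel}) $Z_t$ has no closed form.

In the remaining case, that of Salem numbers, the other conjugates have modulus at most one and some have modulus exactly one. The expansions above may then be periodic, and we use a diffusion estimate instead. Define the real $\Q$-linear function
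\begin{equation}
\phi(z)=\Tr(\lambda z)-\lambda\Tr z=\sum_{\sigma\ne\mathrm{id}}(\sigma(\lambda)-\lambda)\,\sigma(z).
\end{equation}
For fixed $z$, both $\phi(z\lambda^i)$ and its partial sums over $i$ are bounded, since $|\sigma(\lambda)|\le1$ and $\sigma(\lambda)\ne1$.

By the Perron--Frobenius theorem, $Q^n=\lambda^n(vw+O(\theta^n))$ with $0<\theta<1$, where $w$ is the left eigenvector with $w\cdot v=1$. For an arrow $e$ from $j$ to $j'$, put $r_e=w_jv_{j'}/\lambda$. Counting walks with powers of $Q$ shows that, for a uniformly chosen $x\in W_t$ and $i>i'$,
\begin{equation}
\mathrm{Prob}(e_i=e,\ e_{i'}=e')=r_er_{e'}+O(\theta^{t-i}+\theta^{i-i'}+\theta^{i'}).
\end{equation}
The error terms add up to $O(t)$, as do the terms with $i=i'$ in $\phi(x)^2$. So
\begin{equation}\label{var}
\frac1{|W_t|}\sum_{x\in W_t}\phi(x)^2=\Big[\sum_{i<t}\sum_er_e\,\phi(\pi(e)\lambda^i)\Big]^2+O(t)=O(t).
\end{equation}

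Let $K$ be a positive integer, to be fixed below. For signs $\varepsilon_i=\pm1$, put $\zeta=\sum_{i<t-n}\varepsilon_iv_1\lambda^i$. We choose the constant $n=n(K)$ so that $K|\Tr\zeta|\le\ell_1(t)/4$ for all $t\ge n$ and all signs. The coefficients $\phi(v_1\lambda^i)$ are bounded, and their mean square tends to
\[
\sum_{|\sigma(\lambda)|=1}|\sigma(\lambda)-\lambda|^2\,|\sigma(v_1)|^2>0 .
\]
So the average of $|\phi(\zeta)|$ over the signs is $O(\sqrt t)$. By the central limit theorem there is also a $C_1>0$, independent of $K$, such that for large $t$ at least a quarter of the sign vectors have $\phi(\zeta)\le-C_1\sqrt t$.

Take the automaton that follows two walks of $\mathcal A$ from type $1$ and, after its first $n$ steps, also chooses a sign at each step. All its vertices accept. A step $(e,e',\varepsilon)$ carries $\xi=\pi(e')-\pi(e)+K\varepsilon v_1$ and $\eta=-\lambda\xi$, with $\varepsilon=0$ during the first $n$ steps. Then $Z_t$ counts the triples $(x,x',\varepsilon)$, with $x,x'\in W_t$ and $\varepsilon$ a sign vector, for which
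\begin{equation}\label{wedge}
0\le\lambda X<-\phi(z),\qquad\text{where }z=x'-x+K\zeta,\quad X=\Tr z .
\end{equation}
Once $\varepsilon$ and the integer $X$ are given, each of $x$ and $x'$ determines the other.

Equation~(\ref{wedge}) forces one of $|\phi(x)|$, $|\phi(x')|$ and $K|\phi(\zeta)|$ to exceed $X/3$. Counting the possible values of $X$ in each case and using Eq.~(\ref{var}), we get
\begin{equation}
Z_t\le2\cdot2^{t-n}\sum_{x\in W_t}\big(3|\phi(x)|+1\big)+|W_t|\sum_\varepsilon\big(3K|\phi(\zeta)|+1\big)=O\big(\sqrt t\,(2\lambda)^t\big).
\end{equation}

For a lower bound, fix $\varepsilon$ with $\phi(\zeta)\le-C_1\sqrt t$, and let $t$ be large. If $\ell_1(t)/4\le\Tr x\le\ell_1(t)/2$, the interval of length $\sqrt t$ that starts at $\Tr x-K\Tr\zeta$ lies in $[0,\ell_1(t)]$. The traces of $W_t$ have bounded gaps. So at least $C_2\sqrt t\,\lambda^t$ pairs $(x,x')$ have $0\le X\le\sqrt t$, with $C_2>0$ independent of $K$. By Eq.~(\ref{var}), only $O(\lambda^t/C_3^2)$ elements of $W_t$ have $|\phi|>C_3\sqrt t$, and each occurs in at most $2(\sqrt t+1)$ of these pairs. For a large $C_3$, again independent of $K$, at least half of the pairs therefore satisfy $|\phi(x)|,|\phi(x')|\le C_3\sqrt t$. Now fix $K>(2C_3+\lambda)/C_1$. These pairs have $-\phi(z)>\lambda\sqrt t$, and so satisfy Eq.~(\ref{wedge}).

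Thus for large $t$, $Z_t$ lies between two positive multiples of $\sqrt t\,(2\lambda)^t$. Its generating function is of exact order $(1-2\lambda z)^{-3/2}$ as $z\uparrow1/(2\lambda)$, which is impossible for a rational function. In both cases, one of the eight total distances in Eq.~(\ref{eight}) has no closed form.

\medskip
\noindent\textbf{Result 2.} \emph{If $\lambda$ is a Perron number that is not Pisot, then some plain network of scale $\lambda$ has a total distance $S_t$ with no closed form.}
\medskip

We turn to the limit of infinite size, where Eq.~(\ref{scale}) can be relaxed. Consider a network with one type, whose pattern has $F\ge2$ copies, and with $N_t\to\infty$. Assume only that $D_t(\omega)/\lambda^t\to\delta_\omega\in\Q(\lambda)$ for a Pisot number $\lambda>1$.

The largest distance from a node to the nearest external node grows by $O(\lambda^t)$ at step $t$, so the diameter is $O(\lambda^t)$. Fix $m$, and choose one external node in each of the $F^m$ copies of generation $t-m$. These copies contain equal numbers of counted nodes, apart from a bounded number. So $L_t$ differs from the mean distance over ordered pairs of chosen nodes by $O(\lambda^{t-m})+o(\lambda^t)$. The latter mean, divided by $\lambda^t$, has a limit determined by the gluing of the copies and by $\delta$. Letting $m\to\infty$, we see that $L_t/\lambda^t$ converges, and that its limit depends only on these data.

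We may therefore change the seed. Each $D_{t+1}(\omega)$ is the minimum of a fixed finite list of sums of the $D_t(\omega')$. In the limit, the numbers $\delta_\omega\lambda^t$ obey the same recursion, are nonnegative, and satisfy the triangle inequalities. These statements involve finitely many sign conditions in $\Q(\lambda)$. Hence they also hold for the rational numbers $\Tr(\delta_\omega\lambda^t)$ from some $t_1$ on. Start a new network in generation $t_1$ from the complete graph on the external nodes with lengths $\Tr(\delta_\omega\lambda^{t_1})$, with one counted leaf attached. It has scale $\lambda$ and the same limit of $L_t/\lambda^t$. Its $N_t/F^t$ tends to a positive rational number, and its $S_t$ has a closed form by Result~1. Equation~(\ref{abel}) with $\rho=F^2\lambda$ now gives the following.

\medskip
\noindent\textbf{Result 3.} \emph{Let a network have one type, at least two copies in its pattern, and $N_t\to\infty$. If $\lambda>1$ is a Pisot number and every $D_t(\omega)/\lambda^t$ tends to an element of $\Q(\lambda)$, then so does $L_t/\lambda^t$.}
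\medskip

This applies to the generalized Sierpi\'nski graphs $S(G,t)$ of any connected graph $G$ with at least two nodes. Here $S(G,1)=G$, with all nodes external, and $S(G,t+1)$ has one copy of $S(G,t)$ for each node $a$ of $G$. Copy $a$ supplies the external node $a$. For each link $ab$ of $G$, external node $b$ of copy $a$ is linked to external node $a$ of copy $b$. The distance between the external nodes $a$ and $b$ is $(2^t-1)d_G(a,b)$~\cite{ERR16}, and the half-links add one. Thus \emph{the mean distance of $S(G,t)$, divided by $2^t$, tends to a rational number for every connected $G$}. The constant $466/885$ is the case of a triangle.

Result~1 itself covers many standard fractals. Suppose that there is one type, that the external nodes of the seed are equidistant, and that the least number of copies needed to connect two external nodes of the pattern is the same number $\lambda$ for every pair. Then $D_{t+1}=\lambda D_t$. This holds for every hierarchical lattice with two external nodes, whatever its generator. It also holds for the Vicsek fractals, and for their versions with loops in which the copies sit on the black squares of a $(2n+1)\times(2n+1)$ checkerboard with black corners, where $\lambda=2n+1$.

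Irrational scales arise in the polygaskets. Let $n\ge3$ with $4\nmid n$, and put $p=\lfloor n/4\rfloor+1$ and $p'=n-2p$. The $n$-gasket has $n$ copies and $n$ external nodes, both labeled modulo $n$. Copy $i$ supplies the external node $i$, and its node $i+p$ is merged with node $i+1-p$ of copy $i+1$. Let the seed have dihedral symmetry, and let $D_t(j)$ be the distance between external nodes $j$ steps apart. Then
\begin{equation}
D_{t+1}(j)=2D_t(p)+(j-1)D_t(p'),\qquad1\le j\le n/2 .
\end{equation}
The recursion for $D_t(p)$ and $D_t(p')$ has characteristic polynomial $x^2-(p'+1)x+2(p'-p)$. Its value is $n-4p<0$ at $x=1$ and $3n+2-8p>0$ at $x=-1$. So one root $\lambda$ exceeds one and the other lies in $(-1,1)$; the latter is zero if the polynomial is reducible. Hence every polygasket has a Pisot scale and is exactly solvable.

We carry out the solution for the pentagon, where $\lambda=1+\sqrt3$. Take as seed one counted node with five half-links, so that $N_t=5^t$ and the counted nodes of $G_1$ form a five-cycle. We drop the index $t$ and mark generation $t+1$ by a prime. The distances $a=D_t(1)$ and $b=D_t(2)$ satisfy $a'=2b$ and $b'=a+2b$, with $a_0=b_0=1$. For two consecutive external nodes, let $A$ be the multiset of the differences between the distances from a counted node to the two of them. Define $B$ in the same way for nonconsecutive external nodes. Both multisets are symmetric about zero, with $|A|\le a\le b$ and $|B|\le b$. The five copies contribute the following pieces:
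\begin{equation}\label{pieces}
A':\quad\pm b+B,\quad A,\quad\pm a\ \ (N\text{ times each});\qquad\qquad B':\quad\pm(a+b)+B,\quad\pm a+A,\quad A .
\end{equation}

Write $x^+=\max(x,0)$, and let $\tilde A,\tilde B$ run independently over the same multisets. Put
\begin{align*}
u&=\textstyle\sum A^+,&w&=\textstyle\sum(B+a-b)^+,&J&=\textstyle\sum(A+\tilde A-a)^+,\\
M&=\textstyle\sum(A+B-b)^+,&E&=\textstyle\sum(A+\tilde A)^+,&R&=\textstyle\sum(B+\tilde B)^+ .
\end{align*}
Within a copy, or between adjacent copies, nothing is gained by going around the ring. Between nonadjacent copies, the route through two intermediate copies saves $(A+\tilde A-a)^+$. Let $T$ be the sum of the distances from one external node to all counted nodes. Then
\begin{equation}\label{pent1}
S'=5S+20NT+5aN^2-5J,\qquad T'=5T+(2a+4b)N .
\end{equation}
We insert Eq.~(\ref{pieces}) into the six sums. For $E'$ and $R'$ we use $\sum|c+Z|=c\,\#Z+2\sum(Z-c)^+$, which holds for $c\ge0$ and any symmetric multiset $Z$. The system closes:
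\begin{align}
u'&=u+(a+b)N,&w'&=u+bN,\nonumber\\
J'&=R+2M+2Nw,&E'&=E+2R+4M+4Nw+(4a+8b)N^2,\label{pent2}\\
M'&=R+2M+Nw,&R'&=2R+3E+4M+4J+(12a+8b)N^2 .\nonumber
\end{align}
Initially $T_0=1/2$, while $S$ and the six sums vanish.

Equations~(\ref{pent1}) and (\ref{pent2}) give $S_1=15$, the total distance of a five-cycle, followed by $S_2=1175$ and $S_3=85725$. As a check by hand, $A_2$ takes the values $0,\pm1,\dots,\pm5$ with multiplicities $1,3,6,1,1,1$. Direct summation gives $J_2=30$ and $E_2=872$, as does Eq.~(\ref{pent2}). The source terms grow faster than the homogeneous solutions, so the rescaled sums converge, and their limits solve a linear system over $\Q(\sqrt3)$. It gives $J_t/(N_t^2b_t)\to0.00642\ldots$ and
\begin{equation}
\lim_{t\to\infty}L_t/b_t=0.5133\ldots
\end{equation}
By the proof of Result~3, this ratio is the same for the plain pentagon grown from a five-cycle by merging nodes.

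In summary, the exact solution for the Vicsek fractals does not depend on their being trees or on their symmetry. It is enough that their scale, $3$, is a Pisot number, and the Pisot numbers are exactly the Perron scales that guarantee a closed form. Two questions remain open here. Result~2 uses several types and concerns the whole class of networks of a given scale, so it does not decide whether a particular network of non-Pisot scale is solvable. For networks that satisfy Eq.~(\ref{scale}) only asymptotically, such as $S(G,t)$ in general, we have determined the arithmetic nature of the leading term but not whether $S_t$ has a closed form.

\end{document}
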